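\documentclass{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks, citecolor=magenta, linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\spn}{\operatorname{span}}

\title{Wondertopes from flags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Positive geometries, wonderful compactifications, polytopes, dual volume}

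\begin{document}

\begin{abstract}
Brauner, Eur, Pratt, and Vlad proved that a wondertope, the strict transform of a polytope in a wonderful compactification, is a positive geometry. We give a short proof of their theorem and of its extension to well-adapted building sets. We write the dual volume of the polytope as a sum over flags of faces. A single substitution then identifies each exceptional divisor, the part of the wondertope lying on it, and the residue along it. No earlier result about positive geometries is used.
\end{abstract}

\maketitle

\section{Introduction}

The positive geometries of Arkani-Hamed, Bai, and Lam \cite{ABL} are semialgebraic sets that determine a differential form through a recursion on their boundary. Such forms serve in physics as integrands for scattering amplitudes. We use the version of the definition adopted in \cite{BEPV}. Closures and interiors of sets of real points are Euclidean unless we say otherwise.

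\begin{defn}\label{defn:pg}
Let $X$ be an irreducible normal complex projective variety of dimension $n$, defined over $\RR$. Let $X_{\geq 0}\subseteq X(\RR)$ be a semialgebraic set that is the closure of its interior $X_{>0}$, and suppose that $X_{>0}$ is an oriented $n$-manifold. A \emph{boundary component} is an irreducible component $D$, of codimension 1 in $X$, of the Zariski closure of $X_{\geq 0}\setminus X_{>0}$. Let $D_{\geq 0}$ be the closure of the interior of $D\cap (X_{\geq 0}\setminus X_{>0})$ in $D(\RR)$. The pair $(X,X_{\geq 0})$ is a \emph{positive geometry} if exactly one nonzero rational $n$-form $\Omega(X,X_{\geq 0})$, its \emph{canonical form}, satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item If $n=0$, then $X=X_{\geq 0}$ is a point, and the form is the sign $\pm1$ that orients it.
\item If $n>0$, then the poles of the form are simple and lie exactly along the boundary components $D$. Each $(D,D_{\geq 0})$, with the boundary orientation, is a positive geometry, and $\Res_D\Omega(X,X_{\geq 0})=\Omega(D,D_{\geq 0})$.
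\end{enumerate}
\end{defn}

Signs follow \cite{ABL}. The residue of $\alpha\wedge dt/t$ along $\{t=0\}$ is $\alpha|_{t=0}$. If $X_{\geq 0}$ is locally $\{t\geq 0\}$ and is oriented by $\alpha\wedge dt$, then its boundary is oriented by $\alpha|_{t=0}$.

\medskip
Let $V$ be a real vector space of dimension $n+1$. We regard $\PP V$ as a complex variety defined over $\RR$. Let $\cP\subset \PP V(\RR)$ be a full-dimensional polytope, and let $\cB$ be a finite set of nonempty proper real linear subvarieties of $\PP V$ such that:
\begin{enumerate}[label=(\arabic*)]
\item\label{c:face} each member of $\cB$ meets $\cP$ in a face, which may be empty;
\item\label{c:facet} the facet hyperplanes of $\cP$ belong to $\cB$; and
\item\label{c:build} $\cB$ is a \emph{building set}: if $L$ is a nonempty intersection of members of $\cB$, then the codimensions of the minimal members containing $L$ add up to the codimension of $L$.
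\end{enumerate}

\begin{defn}
Order $\cB$ so that $F$ precedes $F'$ whenever $F\subsetneq F'$, and let $\pi_\cB\colon X^\cB\to\PP V$ be obtained by blowing up the strict transforms of the members of $\cB$ in this order. Write $E_F\subset X^\cB$ for the strict transform of the exceptional divisor created by $F$. The \emph{wondertope} $\widetilde\cP^\cB$ is the closure of $\pi_\cB^{-1}(\intr\cP)$ in $X^\cB(\RR)$.
\end{defn}

Our purpose is to give a short proof of the main theorem of Brauner, Eur, Pratt, and Vlad.

\begin{thm}[{\cite[Theorem 1.4]{BEPV}}]\label{thm:main}
Under conditions \ref{c:face}--\ref{c:build}, $(X^\cB,\widetilde\cP^\cB)$ is a positive geometry, and
\[
\Omega(X^\cB,\widetilde\cP^\cB)=\pi_\cB^*\,\Omega(\PP V,\cP).
\]
Its boundary components are the divisors $E_F$ with $F\in\cB$ and $\dim(\cP\cap F)=\dim F$.
\end{thm}

The same argument proves their stronger statement for well-adapted building sets, in which \ref{c:facet} is relaxed; see Theorem~\ref{thm:general}.

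\medskip
The idea is to write the candidate form as a sum over complete flags of faces, where the denominator of a summand has one linear factor for each face in the flag. For a splitting $V=W\oplus U$, the blow-up of $\PP W$ is the substitution
\[
x=w+tu \qquad (w\in W,\ u\in U).
\]
If the linear factors are chosen generically, a summand has a pole at $t=0$ exactly when some face in its flag spans $W$. A flag through that face is a pair of flags, one below it and one above it, so the residue is a product. The same substitution shows that the divisor and its nonnegative part are products as well, and the theorem follows by induction on dimension.

Apart from textbook facts, we quote only the basic theorem on the construction of $X^\cB$ (Theorem~\ref{thm:DP}), which involves neither polytopes nor forms. In particular, we do not assume that $(\PP V,\cP)$ is a positive geometry. This is the case $\cB=\emptyset$ of the induction.

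\subsection*{Related works}
The plan of inducting along boundary components that are products comes from \cite{BEPV}, and so does the residue formula in Proposition~\ref{prop:residue}; see \cite[Propositions 3.8 and 3.9]{BEPV}. The proof there triangulates $\cP$, constructs induced triangulations of a face and of its normal polytope, treats the simplex in oriented coordinates, and excludes the remaining poles by a separate local lemma. It runs one induction for a single blow-up and another for a sequence. It also imports three results of \cite{ABL} (on polytopes, triangulations, and products), the product decomposition of $E_F$ due to De Concini and Procesi \cite[Theorem 4.3]{DP}, and that of its nonnegative part due to Brown \cite[Proposition 5.10]{Bro}. Here a count of vanishing factors replaces the triangulation argument and the local lemma, there is one induction, and none of these five results is assumed.

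Our ingredients have precedents. The integral \eqref{eq:laplace} is the classical characteristic function of a cone \cite{Vin}. Its identification with the canonical form is in \cite[\S7.4]{ABL}, and Gaetz \cite{Gae} obtains the canonical form of a polytope from triangulations of the dual cone. Faifman, Vernicos, and Walsh \cite{FVW} subdivide the polar polytope by flags to study volume growth in Funk geometry. Rescaling normal coordinates and factoring the leading term is familiar from graph polynomials \cite{BEK}. What we add is the choice of a flag subdivision that is generic with respect to the center of the blow-up, which avoids all cancellation of poles, and the short proof that results.

Canonical forms of oriented matroids and their residues are studied in \cite{EL,Lam}. Brown and Dupont \cite{BD} define canonical forms through mixed Hodge theory, and their forms are invariant under blow-ups. This alone does not give Definition~\ref{defn:pg}, which a blow-up can destroy \cite[\S5.2]{BEPV}. Koefler, Pavlov, and Sinn \cite{KPS} give a Hodge-theoretic criterion for the recursive definition, whose hypotheses must be checked on every face. We use no Hodge theory.

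\subsection*{Organization}
Section~\ref{sec:one} constructs the form and computes its residue after one blow-up. Section~\ref{sec:many} describes the boundary of a wondertope and proves Theorem~\ref{thm:main}. Section~\ref{sec:example} illustrates the computation on a square.

\section{Blowing up one subspace}\label{sec:one}

Write $\cP$ as the image of $C\setminus\{0\}$, where $C\subset V$ is a pointed full-dimensional polyhedral cone. In Section~\ref{sec:flags} we attach to $C$ a rational form $\Omega_C$ on $\PP V$. In Section~\ref{sec:residue} we pull it back to the blow-up of an arbitrary real linear subspace.

\subsection{Cones, quotients, and flags}\label{sec:flags}

Call a subspace $0\neq W\subsetneq V$ \emph{facial} if it is the span of a face of $C$. In that case, put
\[
C_W=C\cap W \qquad\text{and}\qquad C^W=\text{the image of $C$ in }V/W.
\]
These are pointed full-dimensional cones in $W$ and $V/W$, and they define polytopes $\cP_W$ and $\cP^W$. We use the following standard facts about cones; see \cite[\S1.2]{Ful}. The span of a face is the intersection of the facet hyperplanes containing it. The cone $C^W$ is cut out by the inequalities of those facets of $C$ that contain $C_W$. The faces of $C_W$ are the faces of $C$ contained in it, and the faces of $C^W$ correspond bijectively, by taking images, to the faces of $C$ containing $C_W$.

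Fix coordinates $x_0,\dots,x_n$ on $V$. They give a determinant and a Lebesgue measure on $V^*$. With $C^\vee\subset V^*$ the dual cone, define
\begin{equation}\label{eq:laplace}
\phi_C(x)=\int_{C^\vee}e^{-\xi(x)}\,d\xi \qquad\text{for } x\in\intr C.
\end{equation}
A \emph{flag} of $C$ is a chain of faces $G_0\subset\dots\subset G_n$ with $\dim G_i=i$. A linear form $\ell\in C^\vee$ \emph{exposes} the face $C\cap\ker\ell$. The forms exposing a face $G$ make up the relative interior of the dual face $C^\vee\cap G^\perp$, which is a nonempty open subset of $G^\perp$.

\begin{lem}\label{lem:flags}
For each face $G\neq C$, choose any linear form $\ell_G$ exposing $G$. Then
\begin{equation}\label{eq:flags}
\phi_C=\sum_{G_0\subset\dots\subset G_n}\frac{|\det(\ell_{G_0},\dots,\ell_{G_n})|}{\ell_{G_0}\cdots\ell_{G_n}},
\end{equation}
where the sum is over the flags of $C$.
\end{lem}

\begin{proof}
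We have chosen one vector in the relative interior of each nonzero face of $C^\vee$. The simplicial cones generated by $\ell_{G_0},\dots,\ell_{G_n}$ are therefore the maximal cones of a barycentric subdivision of $C^\vee$. Integrating over one of them, with $\xi=\sum_i s_i\ell_{G_i}$ and $s_i\geq0$, gives the corresponding summand.
\end{proof}

Thus $\phi_C$ is a rational function, homogeneous of degree $-(n+1)$, and we obtain a rational $n$-form on $\PP V$:
\[
\Omega_C=\phi_C\,\mu_V,\qquad\text{where}\quad \mu_V=\sum_{i=0}^n(-1)^i x_i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_n.
\]
A change of coordinates alters $\Omega_C$ at most by a sign. By \eqref{eq:flags}, the form is real, regular, and nowhere zero on $\intr\cP$, and it equals $\pm1$ when $n=0$.

\subsection{The residue computation}\label{sec:residue}

Let $0\neq W\subsetneq V$ be any subspace. Choose a complement $U$ and identify it with $V/W$. For real affine hyperplanes $A\subset W$ and $A'\subset U$ missing the origin, the map
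\[
A\times A'\times\mathbb A^1\longrightarrow \Bl_{\PP W}\PP V\subseteq\PP V\times\PP(V/W),\qquad (w,u,t)\longmapsto([w+tu],[u])
\]
is an open embedding, which we call a \emph{standard chart}. These charts cover the exceptional divisor $E=\PP W\times\PP(V/W)$, whose equation in each of them is $t=0$. We allow $W$ to be a hyperplane, in which case the blow-up is $\PP V$ and $E=\PP W$.

\begin{prop}\label{prop:residue}
If $W$ is facial, then the pullback of $\Omega_C$ to $\Bl_{\PP W}\PP V$ has a simple pole along $E$, with residue $\pm\,\Omega_{C_W}\wedge\Omega_{C^W}$. Otherwise it has no pole along $E$.
\end{prop}

\begin{proof}
Let $k=\dim W$ and $c=\dim U=n+1-k$. Choose coordinates on $W$ and $U$ in which the points of $A$ and $A'$ are $w=(1,w_1,\dots,w_{k-1})$ and $u=(1,u_1,\dots,u_{c-1})$. Substituting $x=w+tu$ gives
\[
\Omega_C=\pm\, t^c\,\phi_C(w+tu)\;\mu_W\wedge\mu_U\wedge\frac{dt}{t}.
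\]
So we must evaluate $t^c\phi_C(w+tu)$ at $t=0$.

Since $\ell_G$ ranges over a nonempty open subset of $G^\perp$, we can choose it so that it vanishes identically on $W$ only when $W\subseteq\spn G$. If $W\subseteq\spn G$, then $\ell_G(w+tu)=t\,\ell_G(u)$. If not, then $\ell_G(w+tu)$ restricts to the nonzero function $\ell_G(w)$ on $\{t=0\}$. In a flag, only the $c$ faces $G_k,\dots,G_n$ are large enough for their spans to contain $W$, and all $c$ spans do so exactly when $\spn G_k=W$. Hence, after multiplication by $t^c$, no summand of \eqref{eq:flags} has a pole along $\{t=0\}$, and the summands that do not vanish there are those with $\spn G_k=W$.

If $W$ is not facial, there are no such summands. If $W$ is facial, they are indexed by the flags with $G_k=C_W$. Such a flag is the same thing as a flag $G_0\subset\dots\subset G_{k-1}$ of $C_W$ together with a flag of $C^W$, namely the image of $G_k\subset\dots\subset G_n$. The forms $\ell_{G_i}|_W$ for $i<k$ and $\ell_{G_i}|_U$ for $i\geq k$ expose the faces of these two flags. The determinant is block triangular, so the summand becomes
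\[
\frac{|\det(\ell_{G_0}|_W,\dots,\ell_{G_{k-1}}|_W)|}{\ell_{G_0}(w)\cdots\ell_{G_{k-1}}(w)}\cdot
\frac{|\det(\ell_{G_k}|_U,\dots,\ell_{G_n}|_U)|}{\ell_{G_k}(u)\cdots\ell_{G_n}(u)}
\]
at $t=0$. By Lemma~\ref{lem:flags}, these add up to $\phi_{C_W}(w)\,\phi_{C^W}(u)$.
\end{proof}

\begin{cor}\label{cor:poles}
The form $\Omega_C$ is regular away from the facet hyperplanes of $\cP$.
\end{cor}

\begin{proof}
By \eqref{eq:flags}, its poles lie along real hyperplanes. Apply Proposition~\ref{prop:residue} to each of them.
\end{proof}

\section{Blowing up a building set}\label{sec:many}

Section~\ref{sec:building} sets up a hypothesis that passes to faces and quotients. Section~\ref{sec:boundary} reads off the boundary of a wondertope in the standard charts, and Section~\ref{sec:proof} carries out the induction.

\subsection{Building sets}\label{sec:building}

From now on, we regard the members of $\cB$ as subspaces $0\neq Z\subsetneq V$. Condition \ref{c:face} says that each $Z\cap C$ is a face of $C$. Given this, $Z$ is facial if and only if $\dim(\cP\cap\PP Z)=\dim\PP Z$. The following result is due to De Concini and Procesi \cite{DP}; for this formulation, see \cite[Theorem 1.2 and Proposition 2.13]{Li}.

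\begin{thm}\label{thm:DP}
Let $\cB$ be a building set. Then $X^\cB$ and the divisors $E_Z$ are smooth, and the union of the $E_Z$ is the preimage of $\bigcup_{Z\in\cB}\PP Z$. The linear projections identify $X^\cB$ with the Zariski closure of the image of
\begin{equation}\label{eq:graph}
\PP V\dashrightarrow\prod_{Z\in\cB\cup\{0\}}\PP(V/Z).
\end{equation}
\end{thm}

For a subspace $W\subseteq V$, put
\[
\cB_W=\{Z\cap W : Z\in\cB,\ 0\neq Z\cap W\neq W\}
\qquad\text{and}\qquad
\cB^W=\{Z/W : Z\in\cB,\ Z\supsetneq W\}.
\]
Directly from these formulas,
\begin{equation}\label{eq:minors}
(\cB_W)_L=\cB_L\ \text{ if } L\subseteq W,\qquad\text{and}\qquad (\cB^W)_{L/W}=(\cB_L)^W\ \text{ if } L\supseteq W.
\end{equation}

\begin{defn}
A building set $\cB$ is \emph{well-adapted} to $C$ if it satisfies \ref{c:face} and $\cB_L$ is a building set in $L$ for every facial subspace $L$.
\end{defn}

Every face is reached by passing repeatedly to a facet, so by \eqref{eq:minors} this is the recursive \cite[Definition 4.4]{BEPV} written out.

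\begin{lem}\label{lem:adapted}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{a:main} If $\cB$ satisfies \ref{c:face}--\ref{c:build}, then it is well-adapted to $C$.
\item\label{a:minor} If $\cB$ is well-adapted to $C$ and $W$ is facial, then $\cB_W$ is well-adapted to $C_W$ and $\cB^W$ is well-adapted to $C^W$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition \ref{c:face} passes to $\cB_W$ and $\cB^W$ for any facial $W$. Indeed, $Z\cap C_W$ is an intersection of two faces. If $Z\supseteq W$, then $(Z/W)\cap C^W$ is the image of the face $Z\cap C$, which contains $C_W$.

\ref{a:main} It suffices to show that \ref{c:facet} and \ref{c:build} pass to $\cB_H$ for a facet hyperplane $H$. For \ref{c:facet}, every facet hyperplane of $C_H$ is cut out in $H$ by another facet hyperplane of $C$. Condition \ref{c:build} says that, for each vector $x\neq0$, the annihilators of the minimal members containing $x$ form a direct sum. Let $Z_1,\dots,Z_r$ be these members for some $x\in H$. Since $H\in\cB$, one of the $Z_i^\perp$ contains $H^\perp$. The sum therefore stays direct in $H^*=V^*/H^\perp$, where its terms become the annihilators of the $Z_i\cap H$. Every minimal member of $\cB_H$ containing $x$ is one of the $Z_i\cap H$, so \ref{c:build} holds for $\cB_H$.

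\ref{a:minor} By \eqref{eq:minors}, we need only check that $(\cB_L)^W$ is a building set whenever $\cB_L$ is one and $L\supsetneq W$. Condition \ref{c:build} at an intersection strictly containing $W$ involves only members strictly containing $W$, and their codimensions are unchanged modulo $W$.
\end{proof}

\subsection{The boundary of a wondertope}\label{sec:boundary}

Let $\cB$ be well-adapted to $C$, and consider the triple
\[
T(C,\cB)=\big(X^\cB,\ \widetilde\cP^\cB,\ \pi_\cB^*\Omega_C\big).
\]
A product of triples is formed by taking the products of the varieties and of the subsets, and the wedge product of the forms. Let $\cA$ consist of the members of $\cB$ and the facet hyperplanes of $\cP$. For $H\in\cA\setminus\cB$, let $E_H\subset X^\cB$ be the strict transform of $\PP H$.

\begin{prop}\label{prop:boundary}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{b:int} The interior of $\widetilde\cP^\cB$ is $\pi_\cB^{-1}(\intr\cP)$, and it misses $E_W$ for every $W\in\cA$.
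\item\label{b:comp} The boundary components of $\widetilde\cP^\cB$ are the $E_W$ with $W\in\cA$ facial. The form $\pi_\cB^*\Omega_C$ has simple poles along these divisors and no other poles.
\item\label{b:prod} For facial $W\in\cA$, we have, up to the sign of the form,
\[
\big(E_W,\ E_{W,\geq0},\ \Res_{E_W}\pi_\cB^*\Omega_C\big)\cong T(C_W,\cB_W)\times T(C^W,\cB^W).
\]
Near each interior point of $E_{W,\geq0}$, the set $\widetilde\cP^\cB$ is a half-space bounded by $E_W$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $W\in\cA$, and keep the notation of Section~\ref{sec:residue}. Let $E_W^\circ\subseteq E$ be the dense Zariski open set of points $([w],[u])$ such that, for all $Z\in\cA$,
\[
w\notin Z\ \text{ if } Z\not\supseteq W,\qquad\text{and}\qquad u\notin Z\ \text{ if } Z\supseteq W.
\]
Over a neighborhood of such a point $[w]$, only centers containing $\PP W$ are blown up, and $\PP W$ comes first. The strict transform of a later center $\PP Z$ meets $E$ in $\PP W\times\PP(Z/W)$, which misses $E_W^\circ$. So $X^\cB$ agrees with $\Bl_{\PP W}\PP V$ near $E_W^\circ$. We may thus view $E_W^\circ$ as a dense open subset of $E_W$, and use the standard charts near its points.

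\smallskip
\emph{The divisor.} Suppose that $W$ is facial, and let $([w],[u])\in E_W^\circ$ and $Z\in\cB\cup\{0\}$. The image of $[w+tu]$ in $\PP(V/Z)$ equals $[u]$ if $Z\supseteq W$, and otherwise tends to $[w]$ as $t\to0$. Hence the embedding of Theorem~\ref{thm:DP} restricts on $E_W^\circ$ to the product of the maps
\[
\PP W\dashrightarrow\prod_{Z\not\supseteq W}\PP\big(W/(Z\cap W)\big)
\qquad\text{and}\qquad
\PP(V/W)\dashrightarrow\prod_{Z\supseteq W}\PP(V/Z).
\]
Up to repeated factors, these are the maps \eqref{eq:graph} for $\cB_W$ and $\cB^W$, which are building sets by Lemma~\ref{lem:adapted}. (If $W\notin\cB$, then both sides of the second map are points.) Taking Zariski closures gives an isomorphism
\begin{equation}\label{eq:divisor}
E_W\cong X^{\cB_W}\times X^{\cB^W},
\end{equation}
defined over $\RR$, that is the identity on $E_W^\circ$. By this and Theorem~\ref{thm:DP}, $E_W$ is smooth for every $W\in\cA$. Consequently $E_W^\circ(\RR)$ is always dense in $E_W(\RR)$.

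\smallskip
\emph{The region.} Let $W\in\cA$ be arbitrary. We claim that
\begin{equation}\label{eq:region}
\widetilde\cP^\cB\cap E_W^\circ=
\begin{cases}
\intr\cP_W\times\intr\cP^W & \text{if $W$ is facial},\\
\emptyset & \text{otherwise},
\end{cases}
\end{equation}
and that near each point of this set, $\widetilde\cP^\cB$ is $\{t\geq0\}$ in a suitable standard chart. Note that the product on the right lies in $E_W^\circ$. Indeed, as in the proof of Lemma~\ref{lem:adapted}, the members of $\cA_W$ and $\cA^W$ meet $C_W$ and $C^W$ in proper faces.

Let $p=([w_0],[u_0])\in E_W^\circ(\RR)$. If $[w_0]\notin\cP$, then $p$ lies in neither side of \eqref{eq:region}, so assume $w_0\in C$. Let $G$ be the smallest face containing $w_0$. Since $C\cap W$ is a face, we have $G\subseteq W$. Since $p\in E_W^\circ$, every facet hyperplane through $w_0$ contains $W$, so $\spn G\supseteq W$. Thus $W$ is facial, $G=C_W$, and $w_0\in\intr C_W$. Near $w_0$, only the inequalities of the facets containing $C_W$ matter. In a standard chart with $w_0\in A$ and $u_0\in A'$, we therefore have
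\[
[w+tu]\in\intr\cP\iff tu\in\intr C^W \qquad\text{for real $(w,u,t)$ near $p$}.
\]
The vector $u_0$ lies on no facet hyperplane containing $W$. So the condition on the right has no solutions near $p$ unless $[u_0]\in\intr\cP^W$. In that case we may choose $u_0\in\intr C^W$, and the condition reads $t>0$ because $C^W$ is pointed. This proves the claim.

\smallskip
\emph{Conclusion.} The map $\pi_\cB$ identifies the complement of $\bigcup_{W\in\cA}E_W$ with the complement of $\bigcup_{W\in\cA}\PP W$, which meets $\cP$ in $\intr\cP$. By the claim, the interior of $\widetilde\cP^\cB$ misses $E_W^\circ$, and by density it misses $E_W$. This gives \ref{b:int}.

The boundary of $\widetilde\cP^\cB$ is therefore the union of the sets $\widetilde\cP^\cB\cap E_W$. By \eqref{eq:region}, such a set is Zariski dense in $E_W$ exactly when $W$ is facial. With Corollary~\ref{cor:poles} and Proposition~\ref{prop:residue}, this gives \ref{b:comp}.

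For facial $W$, density and \eqref{eq:region} show that $E_{W,\geq0}$ is the closure of $\intr\cP_W\times\intr\cP^W$ in $E_W(\RR)$. Under \eqref{eq:divisor}, this closure is the product of the two wondertopes. Its interior is $\intr\cP_W\times\intr\cP^W$, by \ref{b:int} for the two factors. Now \ref{b:prod} follows from Proposition~\ref{prop:residue} and the claim.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

We prove the following more general statement.

\begin{thm}[{\cite[Theorem 4.5]{BEPV}}]\label{thm:general}
If $\cB$ is well-adapted to $C$, then $(X^\cB,\widetilde\cP^\cB)$ is a positive geometry with canonical form $\pi_\cB^*\Omega(\PP V,\cP)$. Its boundary components are the $E_W$ with $W\in\cA$ facial.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:general}]
The set $\cB$ is well-adapted by Lemma~\ref{lem:adapted}\ref{a:main}, and $\cA=\cB$ by condition \ref{c:facet}.
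\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $(X,R,\omega)$ be, up to the sign of $\omega$, a finite product of triples $(X_i,R_i,\omega_i)=T(C_i,\cB_i)$ with each $\cB_i$ well-adapted to $C_i$. The variety $X$ is smooth, projective, and rational. The set $R$ is the closure of its interior, and it is semialgebraic because preimages, closures, and products of semialgebraic sets are \cite[Chapter 2]{BCR}. By Proposition~\ref{prop:boundary}\ref{b:int}, the interior of $R$ is connected, and $\omega$ is real, regular, and nowhere zero on it. We orient it by $\omega$. We show by induction on $\dim X$ that $(X,R)$ is a positive geometry with canonical form $\omega$.

If $\dim X=0$, then $\omega=\pm1$. Suppose that $\dim X>0$. The boundary of $R$ is the union of the sets $R_1\times\dots\times\partial R_i\times\dots\times R_m$, and each $R_j$ is Zariski dense in $X_j$. So a boundary component $(D,D_{\geq0})$ arises by replacing one factor $(X_i,R_i)$ with one of its boundary components. The polar divisors of $\omega$ arise from those of the $\omega_i$ in the same way, as do the residues, up to sign. By Proposition~\ref{prop:boundary}\ref{b:comp}, the poles of $\omega$ are simple and lie exactly along the boundary components. By Proposition~\ref{prop:boundary}\ref{b:prod} and Lemma~\ref{lem:adapted}\ref{a:minor}, each $(D,D_{\geq0},\Res_D\omega)$ is again a product of the kind considered. By induction, $(D,D_{\geq0})$ is a positive geometry with canonical form $\Res_D\omega$, when oriented by this form.

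This orientation is the boundary orientation. Indeed, near a general point of the connected set $D_{>0}$, we have $R=\{t\geq0\}$ and $\omega=\alpha\wedge dt/t$ with $\alpha$ regular. For $t>0$, the form $\alpha\wedge dt$ is a positive multiple of $\omega$, so the boundary is oriented by $\alpha|_{t=0}=\Res_D\omega$.

Hence $\omega$ satisfies the recursion of Definition~\ref{defn:pg}. Any other solution has the same residues, so it differs from $\omega$ by a regular top form. Such a form is zero on a smooth projective rational variety of positive dimension \cite[Theorem II.8.19]{Har}. This completes the induction.

Finally, choose the sign of $\Omega_C$ to match the orientation of $\cP$. Applied to $T(C,\emptyset)$, what we have proved says that $(\PP V,\cP)$ is a positive geometry with $\Omega(\PP V,\cP)=\Omega_C$. Applied to $T(C,\cB)$, it gives the theorem, with the boundary components listed in Proposition~\ref{prop:boundary}\ref{b:comp}.
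\end{proof}

\section{An example}\label{sec:example}

A square shows both why the forms $\ell_G$ are chosen generically and where condition \ref{c:face} is needed.

\begin{eg}
Let $C=\{(x,y,z): 0\leq x\leq z,\ 0\leq y\leq z\}$. Cutting $C^\vee$ along a diagonal gives
\begin{equation}\label{eq:square}
\phi_C=\frac{1}{x(z-x)y}+\frac{1}{x(z-x)(z-y)}=\frac{z}{xy(z-x)(z-y)}.
\end{equation}
We blow up three different points of $\PP^2$, so that $c=2$ in each case.

At the vertex $[0:0:1]$, the function $t^2\phi_C(tx,ty,z)$ tends to $\frac1z\cdot\frac1{xy}$ as $t\to0$. This is the product $\phi_{C_W}\phi_{C^W}$ of Proposition~\ref{prop:residue}.

At the point $[0:1:0]$, where the lines through two opposite edges meet, $t^2\phi_C(tx,y,tz)$ tends to $0$. The two summands in \eqref{eq:square} have nonzero limits, which cancel. In the flag formula \eqref{eq:flags} with generic $\ell_G$, each of the eight summands tends to $0$ separately, because no flag contains both edges.

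At the midpoint $[0:1:2]$ of an edge, Proposition~\ref{prop:residue} again gives no pole. However, the strict transform of the square contains all of $E(\RR)$, so it is not a positive geometry; compare \cite[Example 5.1]{BEPV}. Here $C\cap W$ is not a face, and \eqref{eq:region} fails.
\end{eg}

\end{document}
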